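\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\T}{\mathbb T}
\newcommand{\sA}{\mathcal A}\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}\newcommand{\sD}{\mathcal D}
\newcommand{\nx}{\operatorname{next}}\newcommand{\pv}{\operatorname{prev}}
\newtheorem{invariant}{Invariant}

\title{Folding Every Shape at the Optimal Scale in Oritatami}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An oritatami system (OS) models a molecule that folds while it is being transcribed. Demaine et al.\ asked how little a shape must be upscaled for an OS to fold it from a constant-size seed. They folded every finite shape with delay~1 and arity~4 at scale~3, where their most compact scheme spends 12 beads per point of the shape. At scale~2, they needed a delay linear in the size of the shape.

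We determine the optimum over all topology-preserving scaling schemes. Double all coordinates and surround each point by its six neighbors, which spends 4 beads per point. At this scale, every finite shape is folded with delay~1 and arity~3 from a seed of size~3. Every topology-preserving scheme that spends fewer beads per point fails on some shape, whatever the delay, arity and seed. The arity and seed size are also optimal for our scheme at delay~1. Finally, the three scale-2 schemes of Demaine et al.\ require delay at least~3. Whether some constant delay suffices for those three schemes remains open.
\end{abstract}

\section{Introduction}

An RNA strand begins to fold long before the polymerase has finished producing it. Geary, Rothemund and Andersen~\cite{GRA} used this \emph{cotranscriptional folding} to build nanoscale tiles out of single strands. The oritatami model of Geary, Meunier, Schabanel and Seki~\cite{GMSS} abstracts the process. A chain of beads grows on the triangular lattice, and each bead settles where it and the next few beads can form the most bonds. The number of beads taken into account is the \emph{delay}, and the number of bonds allowed per bead is the \emph{arity}.

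Demaine, Hendricks, Olsen, Patitz, Rogers, Schabanel, Seki and Thomas~\cite{D+} studied which shapes can be folded in this model. A foldable shape must have a Hamiltonian path, so in general one folds an upscaled copy. They defined a general notion of scaling scheme and set the goal of minimizing the scale at which all shapes are foldable. For three families of schemes $\sA_n,\sB_n,\sC_n$, they folded every finite shape with delay~1 when $n\ge3$, and with linear delay when $n=2$. Han and Kim~\cite{HK} treated upscaled paths, at a scale between 3 and 4. Later work has addressed squares~\cite{F+}, infinite fractal curves~\cite{HK2}, the complexity of limit configurations~\cite{PSST}, and the verification of a given system against a given shape~\cite{KS}. To our knowledge, the bounds of~\cite{D+} for arbitrary finite shapes have not been improved.

\paragraph{Our results.}
We compare schemes by their \emph{density}, the asymptotic number of beads per point of a large round shape. Following~\cite{D+}, a scheme is \emph{valid} if it preserves the topology of shapes (Section~\ref{sec:def}). We prove that
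\begin{center}
\emph{the least density of a valid scheme at which\\ every finite shape is foldable is exactly $4$.}
\end{center}
The lower bound holds for every delay, arity and seed (Theorem~\ref{thm:lower}, Section~\ref{sec:lower}). The upper bound is attained with delay~1, arity~3, a seed of size~3 and a fixed set of 114 bead types (Theorem~\ref{thm:main}, Section~\ref{sec:main}). It uses the \emph{doubling scheme} $\sD$. This scheme has the same seven-point cell as $\sA_2$ and $\sB_2$, but neighboring cells share one corner.

\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}l}
\toprule
Scheme & Density & Delay & Arity & Reference\\\midrule
$\sA_3,\ \sB_3,\ \sC_3$ & $12,\ 19,\ 27$ & $1$ & $4$ & \cite{D+}\\
$\sB_2,\ \sC_2$ & $7,\ 12$ & linear & $4$ & \cite{D+}\\
$\sA_2$ (not valid) & $3$ & linear & $4$ & \cite{D+}\\
$\sD$ & $4$ & $1$ & $3$ & Theorem~\ref{thm:main}\\\bottomrule
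\end{tabular}
\end{center}

A change of scheme is necessary to reach delay~1 at scale~2. At each of $\sA_2$, $\sB_2$ and $\sC_2$, delays 1 and 2 are impossible from a bounded seed (Theorem~\ref{thm:delay}, Section~\ref{sec:delay}). We do not settle whether a larger constant delay works for these three schemes. Lastly, neither the arity nor the seed size in Theorem~\ref{thm:main} can be lowered (Theorem~\ref{thm:arity}, Section~\ref{sec:arity}).

Our construction takes several tools from~\cite{D+}: tight routings and their encoding by a 19-coloring, cell-by-cell extension from a suitable edge, and the monotonicity of time along a boundary. We add two ingredients. The first is an insertion order, in the spirit of the canonical orderings of plane graphs~\cite{FPP}, which only ever works on the outer boundary. The second is a way of moving points from one cell's part of the routing to another's. With these, a single extension rule covers all cases.

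\section{Definitions}\label{sec:def}

\subsection{Oritatami systems}

Let $\omega=e^{\mathrm i\pi/3}$. The triangular lattice is $\T=\mathbb Z[\omega]$, and $(i,j)$ denotes $i+j\omega$. (Our second basis vector is the opposite of the one in~\cite{D+}.) The six \emph{directions} are $e_d=\omega^d$, with $d$ modulo~6. Thus $e_0=(1,0)$, $e_1=(0,1)$, $e_2=(-1,1)$, $e_{d+3}=-e_d$ and $e_{d-1}+e_{d+1}=e_d$. Two points are adjacent, written $p\sim q$, if they differ by a direction. Distances are graph distances. Two distinct points have two common neighbors if they differ by some $e_d$ or $e_d+e_{d+1}$, one if they differ by some $2e_d$, and none otherwise.

An \emph{oritatami system} consists of a finite set of bead types, a sequence of bead types called the \emph{transcript}, a symmetric \emph{attraction rule} on types, a delay $\delta$ and an arity $\alpha$. A \emph{configuration} places a prefix of the transcript along a self-avoiding path, its \emph{routing}, and specifies a set of bonds. A bond joins two adjacent, non-consecutive beads that attract each other, and no bead has more than $\alpha$ bonds. An \emph{elongation} appends further beads, and possibly bonds involving them.

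Folding starts from a \emph{seed} configuration. At each step, every elongation by one bead is scored by the largest number of bonds reachable after appending $\delta-1$ more beads, or all remaining beads if there are fewer. The elongations of highest score are the possible next configurations. The system is \emph{deterministic} if there is never more than one.

\subsection{Shape folding and scaling}

A \emph{shape} is a nonempty connected subset of $\T$, and all shapes here are finite. A shape is \emph{foldable} from a seed of size $s$ if it is the set of points covered by the final configuration of a deterministic OS with an $s$-bead seed.

A \emph{scaling scheme} is a pair $\Lambda=(\lambda,\mu)$, where $\lambda\in\T\setminus\{0\}$ and the \emph{mold} $\mu$ is a shape containing~$0$. The \emph{cell} of $p$ is $\Lambda(p)=\lambda p+\mu$, and $\Lambda(S)=\bigcup_{p\in S}\Lambda(p)$. Every linear similarity of $\T$ into itself is such a multiplication, up to a reflection of the input shape. The \emph{density} is $|\lambda|^2$. As in~\cite{D+}, the scheme is \emph{valid} if:
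\begin{enumerate}
\item[(V1)] for every shape $S$, we have $\lambda p\in\Lambda(S)$ if and only if $p\in S$;
\item[(V2)] for $p\ne q$, the cells $\Lambda(p)$ and $\Lambda(q)$ intersect or contain adjacent points if and only if $p\sim q$.
\end{enumerate}

Let $H=\{0,e_0,\dots,e_5\}$ and $H'=\{(i,j):-1\le i\le2,\ -2\le j\le1,\ -2\le i+j\le1\}$. The scale-2 schemes of~\cite{D+}, and ours, are
\[
\sA_2=(1+\omega,H),\quad \sB_2=(1+2\omega,H),\quad \sC_2=(2+2\omega,H'),\quad \sD=(2,H).
\]

The scheme $\sD$ is valid. Indeed, the centers of two distinct cells are at distance 2 if $p\sim q$, and at distance at least 4 otherwise. It creates no new holes, because doubling a path that avoids $S$ gives a path that avoids $\sD(S)$. Two adjacent cells share one point, so $|\sD(S)|\le6|S|+1$, whereas $|\sB_2(S)|=7|S|$.

The schemes $\sA_n$ are listed as valid in~\cite{D+}, but (V2) fails for $n=2$. The cells of the non-adjacent points $0$ and $1+\omega$ contain the adjacent points $\omega$ and $2\omega$.

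\section{A shape that cannot be folded below density 4}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every valid scheme $\Lambda$ of density less than $4$, there is a shape $S$ such that $\Lambda(S)$ has no Hamiltonian path. Hence no OS folds $\Lambda(S)$, from any seed.
\end{theorem}

\begin{proof}
For a direction $u$, let $S_u$ be the comb
\[
\{k\omega u:0\le k\le4\}\ \cup\ \{k\omega u+ju: k\in\{0,2,4\},\ j\in\{1,2\}\}.
\]
It has three pairwise non-adjacent tips, and the only neighbor of a tip $a$ is $a-u$. The density is an integer of the form $i^2+ij+j^2$, so it is 1 or 3.

Suppose it is 1. If $\mu$ contained adjacent points $b$ and $b+e_d$, then the cells $\mu$ and $\mu+2e_d$ would violate (V2). So $\mu=\{0\}$, and $\Lambda(S_u)$ has three points of degree one.

Suppose it is 3. Each $3e_d$ equals $\lambda q$ for some $q$ not adjacent to $0$. By (V2), no difference of two points of $\mu$ is within distance 1 of any $3e_d$. This excludes the vectors $2e_d$ and all vectors at distance 3 from $0$. As $\mu$ is connected, all its nonzero differences have the form $e_d$ or $e_d+e_{d+1}$.

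Isometries of $\T$ fixing $0$ preserve $\lambda\T$, and translating $\mu$ only translates the scaled shapes. We may therefore move $\mu$ by any lattice isometry. If its points are pairwise adjacent, we place it inside $\{0,e_0,e_1\}$. Otherwise it has two non-adjacent points with a common neighbor in $\mu$, and we place these at $e_0$, $e_2$ and $0$. The only further points with allowed differences to all three are $e_1$ and $e_4$. In both cases,
\[
\mu\subseteq\{0,e_0,e_1,e_2,e_4\}.
\]
Also $|\mu|\ge2$, since otherwise no two cells would touch.

Choose $u$ with $\lambda u=e_0-e_2=(2,-1)$. Let $a$ be a tip of $S_u$, and translate so that $\Lambda(a)=\mu$. The set $Z_a=\mu\setminus\{e_2\}$ is nonempty, and its points have first coordinate at least~$0$. The points of $\Lambda(a-u)=\mu-(2,-1)$ other than $e_2$ have first coordinate at most $-2$. No other cell touches $\Lambda(a)$, by (V2). So $e_2$ is the only possible neighbor of $Z_a$ in the rest of $\Lambda(S_u)$, and a Hamiltonian path must have an endpoint in $Z_a$. The three sets $Z_a$ are disjoint by (V2), which is a contradiction. \qed
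\end{proof}

\section{Self-assembling finite shapes at scale 2 with delay 1}\label{sec:main}

\begin{theorem}\label{thm:main}
There are a set of $114$ bead types and an attraction rule such that, for every finite shape $S$, the shape $\sD(S)$ is folded by a deterministic OS over these types and this rule, with delay~$1$, arity~$3$ and a seed of size~$3$. The transcript can be computed in time $O(|S|^2)$.
\end{theorem}

\subsection{Tight routings}

\begin{definition}
A routing $r_0,r_1,\dots$ is \emph{tight} if each $r_t$ with $t\ge3$ is given a \emph{support} $s(r_t)\in\{r_0,\dots,r_{t-2}\}$ such that:
\begin{itemize}
\item $s(r_t)$ is adjacent to $r_t$;
\item any common neighbor of $r_{t-1}$ and $s(r_t)$ other than $r_t$ comes before $r_t$.
\end{itemize}
That other common neighbor, if there is one, is the \emph{bouncer} of $r_t$. The \emph{load} of a point is the number of points it supports.
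\end{definition}

The next lemma is the universal bead type theorem of~\cite{D+}, with the arity made explicit. Appendix~\ref{app:types} gives the short proof.

\begin{lemma}\label{lem:types}
There are $114$ bead types and a rule with which every tight routing with all loads at most $2$ is folded deterministically, with delay~$1$ and arity~$3$, from its first three beads.
\end{lemma}

It remains to cover $\sD(S)$ by such a routing.

\subsection{Key definitions}

The cell of $p$ consists of its \emph{center} $2p$ and the six \emph{ring points} $p[d]=2p+e_d$. The ring point $p[d]$ lies in exactly two cells, those of $p$ and $p+e_d$.

Fix $S$, and let the \emph{root} $\rho$ be a point of $S$ with least real part. Then $\rho+e_2$, $\rho+e_3$ and $\rho+e_4$ are not in $S$. Let $R\subseteq S$ be a shape containing $\rho$.

\paragraph{Darts.}
A \emph{dart} of $R$ is a pair $(p,d)$ with $p\in R$ and $p+e_d\notin R$. It \emph{belongs} to $p$ and \emph{faces} $p+e_d$. We identify it with the point $p[d]$ of $\sD(R)$. The map
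\[
\nx(p,d)=\begin{cases}(p,d-1)&\text{if }p+e_{d-1}\notin R,\\
(p+e_{d-1},d+1)&\text{otherwise}\end{cases}
\]
is a permutation of the darts. In the second case, the two darts face the same point. Its inverse $\pv$ is given by the same formula with $d-1$ and $d+1$ exchanged.

\paragraph{Contour.}
The \emph{contour} of $R$ is the cycle of $\nx$ through $(\rho,3)$, listed starting from that dart. It goes clockwise around the outside of $R$.

\subsection{The insertion order}

The following lemma removes one point from $R$. We will insert cells in the reverse of the order of removal. The proof is in Appendix~\ref{app:top}.

\begin{lemma}[Key topological lemma]\label{lem:top}
If $|R|\ge2$, there is $q\in R\setminus\{\rho\}$ such that $R'=R\setminus\{q\}$ is connected, and the contours of $R$ and $R'$ have the forms $UNV$ and $UMV$, with the following properties after rotating the numbering of directions.
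\begin{enumerate}
\item The set $J$ of directions from $q$ to its neighbors in $R$ is $\{3\}$, $\{2,3\}$, $\{1,2,3\}$ or $\{1,3\}$.
\item $N=(q,a-1),(q,a-2),\dots,(q,4)$, where $a=\min J$ and indices decrease modulo~$6$.
\item $M$ contains all darts of $R'$ facing $q$, namely the points $q[d]$ for $d\in J$, in increasing order of $d$. If $J\ne\{1,3\}$, it contains nothing else. If $J=\{1,3\}$, it also contains at least one other dart, and all such darts lie between $q[1]$ and $q[3]$.
\end{enumerate}
\end{lemma}

\subsection{Extending the routing}

We maintain a routing of $\sD(R)$, together with labels on some contour darts. A dart $x=(p,d)$ may be labelled:
\begin{description}
\item[ready] only if $x$ is immediately followed in the routing by $p[d-1]$, the support of $p[d-1]$ is $2p$ or $p[d-2]$, and both $2p$ and $p[d+1]$ come before $x$;
\item[loose] only if $p+e_{d+1}\in R$, the points $p[d+1],x,2p$ are consecutive in the routing in this order, and the support of $x$ is $\pv(x)$.
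\end{description}
A ready dart is a place where a new cell can be attached, like a clean edge in~\cite{D+}. A loose dart is a point that a new cell can take over. A loose dart $x$ faces the same point as $\pv(x)$. The \emph{private load} of a contour dart $x$ is its load, not counting $\nx(x)$ if that dart is loose.

\begin{invariant}
\mbox{}
\begin{enumerate}
\item[\upshape(I1)] The routing is tight, covers exactly $\sD(R)$, and has all loads at most $2$.
\item[\upshape(I2)] It visits the contour darts in contour order.
\item[\upshape(I3)] A contour dart $(p,d)$ facing a point of $S$ is labelled if $p+e_{d-1}\notin R$, and also if $\nx(p,d)$ is loose.
\item[\upshape(I4)] Every contour dart has private load at most $1$. The private load is $0$ if the dart faces a point of $S$ and is not loose.
\end{enumerate}
\end{invariant}

\paragraph{The first cell.}
For $R=\{\rho\}$, take the routing
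\[
\rho[3],\ \rho[2],\ 2\rho,\ \rho[1],\ \rho[0],\ \rho[5],\ \rho[4].
\]
The last four points have supports $\rho[2],2\rho,2\rho,\rho[3]$ and bouncers $\rho[3],\rho[2],\rho[1],2\rho$. Label $\rho[1]$, $\rho[0]$ and $\rho[5]$ ready. The other darts face no point of $S$, so the invariant holds.

\paragraph{Where to attach a new cell.}
Let $q$, $R'$, $U$, $M$, $N$, $V$ be as in Lemma~\ref{lem:top}, and assume the invariant for $R'$. The last dart of $M$ is $(q+e_3,0)$. It is labelled by (I3), because $q+e_3+e_5=q+e_4\notin R'$.

Start at this dart and move backwards along the contour while the current dart is loose. Each dart reached faces $q$, and is labelled by (I3). So we stop at a ready dart $x$ facing $q$. If $J=\{1,3\}$, the dart before $q[3]$ does not face $q$, so $x=q[3]$.

Rotate the numbering again so that $x=(p,0)$ with $p=q+e_3$. Put $c=2q$, $n_d=q[d]$ and $m_d=p[d]$, so that $x=m_0=n_3$:
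\[
\begin{array}{cccccccc}
 & & m_1 & & n_2 & & n_1 & \\[2pt]
 & 2p & & n_3 & & c & & n_0\\[2pt]
m_4 & & m_5 & & n_4 & & n_5 &
\end{array}
\]
The darts facing $q$ that precede $x$ in $M$ are the $n_d$ with $d\in E$, and those that follow $x$ are the $n_d$ with $d\in F$, where
\[
E\in\{\emptyset,\{2\},\{1\},\{1,2\}\},\qquad F\in\{\emptyset,\{4\},\{4,5\}\}.
\]
The former come before $x$ in the routing, by (I2). The latter come after $x$ and are loose. In the routing, $x$ is followed by $m_5$.

\paragraph{The extension rule.}
\begin{enumerate}
\item Remove the points $n_d$, $d\in F$, from the routing.
\item Between $x$ and $m_5$, insert the \emph{block} $n_2,c,n_1,n_0,n_5,n_4$, leaving out the $n_d$ with $d\in E$.
\item Assign supports as in Table~\ref{tab}. If $y$ was removed in Step~1, make $y$ the support of the center that used to follow it. Keep all other supports.
\item In $N$, label $n_2$ loose and $n_1,n_0,n_5$ ready, whenever they occur. Keep the labels in $U$ and $V$.
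\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
Point & Case & Predecessor & Support & Bouncer\\\midrule
$n_2$ & $2\notin E$ & $n_3$ & $m_1$ & $2p$\\
$c$ & $2\notin E$ & $n_2$ & $n_3$ & $m_1$\\
$c$ & $2\in E$ & $n_3$ & $n_2$ & $m_1$\\
$n_1$ & $1\notin E$ & $c$ & $n_2$ & $n_3$\\
$n_0$ & $1\notin E$ & $n_1$ & $c$ & $n_2$\\
$n_0$ & $1\in E$ & $c$ & $n_1$ & $n_2$\\
$n_5$ & & $n_0$ & $c$ & $n_1$\\
$n_4$ & & $n_5$ & $n_3$ & $c$\\
$m_5$ & old support $2p$ & $n_4$ & $2p$ & $n_3$\\
$m_5$ & old support $m_4$ & $n_4$ & $m_4$ & none\\\bottomrule
\end{tabular}
\medskip
\caption{Supports and bouncers in the extension.}\label{tab}
\end{table}

\begin{lemma}\label{lem:step}
After the extension, the invariant holds for $R$.
\end{lemma}

\begin{proof}
\emph{Covering and tightness.}
The points of $\sD(R)\setminus\sD(R')$ are $c$ and the $n_d$ with $d\notin E\cup\{3\}\cup F$. The block consists of these points and the removed ones. A removed point $y=(g,d)$ lay between the adjacent points $g[d+1]$ and $2g$. So the result is a path covering exactly $\sD(R)$.

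The geometry in each row of Table~\ref{tab} can be read from the picture above. Each support and bouncer comes early enough: $2p$ and $m_1$ precede $x$ because $x$ is ready, the $n_d$ with $d\in E$ precede $x$, and the old support of $m_5$ precedes $x$.

Consider the center $2g$ that followed a removed point $y=(g,d)$. Its predecessor is now $g[d+1]$. The common neighbors of $g[d+1]$ and $y$ are $2g$ and the old $\pv(y)$. Both $y$ and $\pv(y)$ now lie in the block or equal $x$. The point $g[d+1]$ is not a dart, and it immediately preceded $y$, so it came after $x$. It therefore comes after the block, and this step is tight.

Every other point keeps its predecessor and its support. The set of points before it can only grow, since removed points move earlier. Its step remains tight.

\smallskip\noindent\emph{Order.}
The darts of $N$ appear in the block in contour order. Those of $U$ come before $x$. Those of $V$ came after $x$ and have not moved, so they come after the block. This proves (I2).

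\smallskip\noindent\emph{Labels.}
The new ready labels are correct by Table~\ref{tab}. The point $n_2$ occurs in $N$ exactly when $E=\emptyset$. In that case $n_3,n_2,c$ are consecutive and the support of $n_2$ is $m_1=\pv(n_2)$, so it may be labelled loose.

The routing edges we destroyed are the edge from $x$ to $m_5$ and the two edges at each removed point. Each of them joins a dart facing $q$ to another point. Except for the edge from $x$ to $m_5$, that other point is not a dart, and that exception leaves a dart. The edge required by a ready label leaves the labelled dart. The two edges required by a loose label join the labelled dart to non-darts. Hence no edge required by a label in $U$ or $V$ was destroyed. Among the old points, only removed points and centers changed support. So the old labels remain correct.

Neither the first dart of $M$ nor the dart following $M$ is loose, since each faces a different point from its predecessor. The only unlabelled dart of $N$ can be $n_4$. It needs no label, because $q+e_3\in R$ and its successor is not loose. For old darts, the only new requirement in (I3) concerns $m_1$ when $E=\emptyset$. If $m_1=(p,1)$ faces a point of $S$, it was already labelled, because $p+e_0=q\notin R'$. This proves (I3).

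\smallskip\noindent\emph{Loads.}
We go through the points that may gain load. Each removed point has given up its old support.
\begin{itemize}
\item The center $c$ supports at most $n_0$ and $n_5$.
\item The dart $x$ had private load $0$. It now supports at most $c$ and $n_4$.
\item A removed point had private load at most $1$. If its successor on the contour was loose, that successor was removed too. It gains one center, so its load is at most $2$.
\item If $1\in E$, then $n_1$ is the first dart of $M$ and is not loose. Its load was at most $1$, and it gains only $n_0$.
\item If $2\in E$, then the successor of $n_2$ was the ready dart $x$, so its load was its private load. If $n_2$ was loose, then $1\in E$, and its load grows from at most $1$ by the single point $c$. Otherwise its load was $0$, and it gains at most $c$ and $n_1$.
\item If $2\notin E$, then $m_1$ was a contour dart with successor $x$, so its load was at most $1$. It gains $n_2$. Either $E=\emptyset$ and $n_2$ is its loose successor, or $E=\{1\}$ and $m_1$ leaves the contour. The new point $n_2$ supports at most $n_1$.
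\end{itemize}
All loads are therefore at most $2$, which completes (I1). No private load in $U$ or $V$ has increased. In $N$, the loose dart $n_2$ has load $1$ and the others have load $0$. This proves (I4). \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:top} repeatedly to reduce $S$ to $\{\rho\}$. Then insert the removed points in reverse order. By Lemma~\ref{lem:step}, we obtain a tight routing of $\sD(S)$ with all loads at most~$2$, and Lemma~\ref{lem:types} turns it into an OS. Each removal takes one traversal of a contour, and each insertion changes a constant number of points. \qed
\end{proof}

\section{A shape that needs delay at least 3 at scales $\sA_2$, $\sB_2$ and $\sC_2$}\label{sec:delay}

Let $Y_n=\{ke_d:0\le k\le n,\ d\in\{1,3,5\}\}$ be the three-armed star. This test case comes from the arXiv source of~\cite{D+}, where a passage that is not typeset conjectures that it needs unbounded delay at these scales.

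\begin{theorem}\label{thm:delay}
Let $\Lambda\in\{\sA_2,\sB_2,\sC_2\}$ and $s\ge1$. For all large $n$, no OS of delay $1$ or $2$, of any arity, folds $\Lambda(Y_n)$ from a seed of size at most $s$.
\end{theorem}

\begin{proof}
Suppose such an OS exists. Its routing has only two endpoints, so one of the three arms has none beyond its first cell. We work near the middle of that arm, far from the seed and from the other arms.

Rotation by $120^\circ$ maps each mold to a translate of itself, so we may assume that the arm has direction $e_5$. Consecutive cells then differ by $(2,-1)$, $(3,-1)$ or $(4,-2)$ respectively. \emph{Column} $i$ is the set of points with first coordinate~$i$. Translate so that the last column of one cell is $\{a,b\}$, with $a=(0,0)$ and $b=(0,-1)$. In all three schemes, the arm meets column $0$ in $\{a,b\}$, and it meets columns $-1$ and $1$ in subsets of
\[
\{(-1,1),(-1,0),(-1,-1)\}\qquad\text{and}\qquad\{(1,0),(1,-1),(1,-2)\}.
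\]
Let $Z$ be the part of the arm in positive columns. The routing enters $Z$ from one of $a,b$, covers all of $Z$, and leaves through the other. The reflection $(i,j)\mapsto(i,-1-i-j)$ exchanges $a$ and $b$ and preserves the two displayed sets. So we may assume that it enters from $a$.

Let $y,z,w,v$ be the four beads after $a$. They all end up in $Z$, and $y$ lies at $P=(1,0)$ or $Q=(1,-1)$. There, $y$ makes no bond. With delay~1, its score is then no better than at the free point $b$, which contradicts determinism.

Now let the delay be 2. Define the \emph{notches} $P^*=(0,1)$ and $Q^*=b$. The routing later continues from $b$ to $(-1,0)$ or $(-1,-1)$, so one of these two points is still free. The point $(-1,2)$ is outside the shape. Hence each notch has at most one occupied neighbor in column $-1$, called its \emph{anchor}. If the anchor exists, it shares a free neighbor with the notch.

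Call a bond \emph{old} if it goes to $a$ or to column $-1$. A bead adjacent to a point of $Z$ can make at most two old bonds in a notch, and at most one elsewhere. Let $y'$ be the point of $\{P,Q\}$ not taken by $y$.

\smallskip\noindent\emph{Placing $y$.}
In the lookahead, $z$ can bond only at $y'$, with $a$, or at $y^*$, with $a$ and the anchor. Either bond alone is also achievable with $y$ elsewhere. For the bond with $a$, put $y$ at $y'$ and $z$ at the true position of $y$. For the bond with the anchor, put $y$ at $y^*$ and $z$ at the shared free neighbor. By determinism, $z$ must be able to make both bonds at $y^*$. In particular, the arity is at least~2.

\smallskip\noindent\emph{Placing $z$.}
The wrong position $y^*$ earns two bonds, and a third if $w$ attracts $y$. The true position must earn strictly more, hence at least three bonds other than $wy$. The only candidates are $za$, which requires $z$ to be at $y'$, and the old bonds of $w$. So $z$ is placed at $y'$, and $w$ can make two old bonds in the notch $y'^*$. That notch is not adjacent to $y$, so this option earns exactly three bonds. It follows that $w$ does not attract $y$.

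\smallskip\noindent\emph{Placing $w$.}
The wrong position $y'^*$ earns two bonds, and a third if $v$ attracts $z$. At its true position, $w$ makes no bond. So $v$ must make three bonds other than $vz$, namely $vy$ and two old bonds. This puts $v$ at $y^*$. But then $w$ is a common neighbor of $y'$ and $y^*$, and the only such points are occupied by $a$ and $y$. This is a contradiction. \qed
\end{proof}

\section{Optimality of the arity and of the seed}\label{sec:arity}

\begin{theorem}\label{thm:arity}
No shape $\sD(S)$ is foldable from a seed of size $1$ or $2$. For every $s$ and all large $n$, no OS of delay $1$ and arity at most $2$ folds $\sD(Y_n)$ from a seed of size at most $s$.
\end{theorem}

\begin{proof}
A seed of size at most 2 is fixed by the reflection in a lattice line. By determinism, so is the final configuration, which therefore lies on that line. No $\sD(S)$ does.

For the second claim, work as before in the middle of an arm containing no endpoint of the routing. After a rotation and a translation, the arm consists there of the columns $K_i=\{(i,-1),(i,0),(i,1)\}$, with its tip towards increasing $i$. At delay~1, a bead whose predecessor has two free neighbors must make a bond when it is placed.

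The first bead placed in $K_{i+1}$ must therefore bond with a second bead of $K_i$. Call the two points of $K_i$ occupied at that time \emph{early}. They have a common neighbor in $K_{i+1}$, so one of them is $(i,0)$. The third point of $K_i$, called \emph{late}, is the only way back. It is visited after everything beyond $K_i$, and so immediately after the late point of $K_{i+1}$.

Every bead in this stretch must make a bond when it is placed. Indeed, a predecessor in row $\pm1$ has two free neighbors outside the shape. A predecessor in row $0$ is followed by an early bead, and the late point of its column is also free.

Each of these bonds goes to an early bead, since the only late bead that can be an earlier neighbor is the predecessor. So the three bonds made by the beads of one column have five ends at early beads. Nine consecutive columns put $45$ bond ends on the $22$ early beads of eleven columns. Some bead thus has at least three bonds. \qed
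\end{proof}

\appendix
\section{Omitted contents for Section~\ref{sec:main}}

\subsection{Universal bead types}\label{app:types}

\begin{proof}[of Lemma~\ref{lem:types}]
Color $(i,j)$ with $\chi(i,j)=2i-3j \bmod 19$. The 19 points within distance 2 of the origin get the colors $0,\pm1,\dots,\pm9$. Hence two distinct points at distance at most 4 have different colors.

The bead types are the $19\cdot6=114$ pairs $(\chi(p),\chi(p'))$ with $p\sim p'$. Let $(k,k')$ and $(l,l')$ attract each other when $k'=l$ or $l'=k$. Set $s(r_0)=r_1$, $s(r_1)=r_0$ and $s(r_2)=r_1$. Give bead $t$ the type $(\chi(r_t),\chi(s(r_t)))$. The seed is $r_0r_1r_2$, with no bonds.

Suppose that $t\ge3$ and beads $0,\dots,t-1$ are correctly placed, each non-seed bead having bonded with its support. Bead $t$ can only bond with a bead $r_j$, $j\le t-2$, within distance 2 of $r_{t-1}$. There are two ways for them to attract each other.
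\begin{itemize}
\item $\chi(r_j)=\chi(s(r_t))$. Both points are within distance 2 of $r_{t-1}$, so $r_j=s(r_t)$.
\item $\chi(s(r_j))=\chi(r_t)$. These points are within distance 4 of each other, so $s(r_j)=r_t$. This is impossible, because $s(r_j)$ is already occupied.
\end{itemize}
So the only possible bond is with $s(r_t)$. By tightness, $r_t$ is the only free position where it can form. Each bead has at most one bond with its support and two with points it supports, so arity~3 allows the bond. The next configuration is thus unique and correct. \qed
\end{proof}

\subsection{The key topological lemma}\label{app:top}

\begin{proof}[of Lemma~\ref{lem:top}]
Consecutive darts face equal or adjacent points, and $\rho+e_3$ lies in the unbounded component of $\T\setminus R$. So every contour dart faces a point of that component.

List the points to which the contour darts belong, merging consecutive repetitions. Since $|R|\ge2$, this gives a nontrivial closed walk in $R$ starting at $\rho$. Each step of the walk has a faced point immediately on its left. When the walk arrives at $q\ne\rho$ from direction $a$ and leaves in direction $b$, the contour lists the darts $(q,a-1),(q,a-2),\dots,(q,b+1)$.

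Let $v$ be the first point to be repeated, and consider the subwalk between its first two visits. Its inner points are distinct and differ from $v$ and $\rho$.

If it has a single inner point $q$, then $a=b$ there, and $v$ is the only neighbor of $q$. Number the directions so that $b=3$. Then $J=\{3\}$, and $R'$ is connected.

Otherwise the subwalk is a simple polygon. The faced points lie outside it, so its interior is on the right. A simple polygon has at least three vertices with interior angle below $180^\circ$. Let $q\ne v$ be one of them, and number the directions so that $b=3$. Then $a=2$ or $a=1$. The listed darts show that all neighbors of $q$ in $R$ lie in directions $a,\dots,3$, which gives Property~1. These neighbors stay connected through the rest of the polygon, so $R'$ is connected. If $J=\{1,3\}$, then $q+e_2$ is inside the polygon, so $(q,2)$ is not on the contour.

In every case, the contour darts belonging to $q$ form the sequence $N$ of Property~2. Write the contour of $R$ as $UNV$.

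Removing $q$ changes the successor of a remaining dart only if that successor belonged to $q$. The last dart of $U$ is $(q+e_a,a-2)$. Its successor in $R'$ is $(q+e_a,a-3)$, which is the point $q[a]$.

If $d$ and $d+1$ are both in $J$, the successor of $q[d]$ in $R'$ is $q[d+1]$. If $J=\{1,3\}$, the successor of $q[1]$ in $R'$ is the dart that followed $(q,2)$ in $R$. From there, the contour runs along the former cycle of $(q,2)$ up to its predecessor $(q+e_3,1)$, whose new successor is $q[3]$.

Finally, the successor of $q[3]=(q+e_3,0)$ in $R'$ is $(q+e_3,5)$. This is the dart that followed $N$ in $R$. So the contour of $R'$ is $UMV$, with $M$ as in Property~3. \qed
\end{proof}

\end{document}
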